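\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\def\proof{\noindent{\bf Proof.\ }}
\def\qed{\hfill\rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Growing a uniformly random partition\\ one cell at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every sufficiently large $n$, a uniformly random partition of $n$ can be turned into an exactly uniform partition of $n+1$ by adding one cell to its Young diagram. Equivalently, Young's lattice has the normalized matching property from some rank on. Apart from finitely many $n$, this answers the question of whether uniform partitions admit a growth process. The proof rests on the Khintchine--Meinardus method, with the free parameter chosen so that the sizes $n$ and $n+1$ are equally likely.
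\end{abstract}

\section{Statement and background of the main result}

Our aim is to construct a Markov chain on Young diagrams which adds one cell at each step and is uniformly distributed at every large time. To this end we apply to a coupling problem the combination of Khintchine's and Meinardus' methods which Granovsky and Stark \cite{GS}, continuing \cite{GSE}, used for enumeration.

There are two sections. This one contains the setting, the result and its history. The second contains the proofs.

Let $\Omega_n$ be the set of partitions of $n$, and let $p(n)=|\Omega_n|$. A partition $\lambda$ has size $|\lambda|$, largest part $\lambda_1$ and $\ell(\lambda)$ parts, of which $m_j=m_j(\lambda)$ equal $j$. An \emph{edge} is a pair $(\lambda,\mu)\in\Omega_n\times\Omega_{n+1}$ in which $\mu$ arises from $\lambda$ by adding a cell. It has \emph{type} $x$ if a part $x$ becomes a part $x+1$. Type $0$ means that a new part $1$ appears. For $S\subset\Omega_n$, let $\partial S\subset\Omega_{n+1}$ be the set of neighbours of $S$.

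For a free parameter $\delta>0$ and $q=e^{-\delta}$, let $\PP$ be the law under which the $m_j$ are independent and $\PP(m_j\ge r)=q^{jr}$. Conditionally on its size, $\lambda$ is uniform, and Khintchine's representation reads
\begin{equation}\label{rep}
p(n)=e^{n\delta}\mathcal F(\delta)\,\PP(|\lambda|=n),\qquad \mathcal F(\delta)=\prod_{j\ge1}(1-q^j)^{-1}.
\end{equation}
In enumeration one determines $\delta$ by matching the mean size with $n$. Here we take instead
\begin{equation}\label{q}
q=p(n)/p(n+1),
\end{equation}
which makes $\PP(|\lambda|=n)=\PP(|\lambda|=n+1)$.

\begin{theorem}\label{main}{\bf (Normalized matching in Young's lattice).}
There are constants $n_0$ and $\kappa$ such that for all $n\ge n_0$ and all $S\subset\Omega_n$,
$$
\frac{|\partial S|}{p(n+1)}\ \ge\ \frac{|S|}{p(n)}+n^{-\kappa}\min\Big(\frac{|S|}{p(n)},\,1-\frac{|S|}{p(n)}\Big).
$$
\end{theorem}

\noindent{\bf Corollaries.}

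$(i)$ \emph{There is a Markov chain $(\lambda^{(n)})_{n\ge n_0}$ in which $\lambda^{(n)}$ is uniform on $\Omega_n$ and $\lambda^{(n+1)}$ is obtained from $\lambda^{(n)}$ by adding one cell.} By the max-flow min-cut theorem, Theorem~\ref{main} gives a probability measure on the edges with uniform marginals. Its conditional laws are the transition probabilities.

$(ii)$ \emph{If a statistic increases under inclusion of diagrams, then its mean over $\Omega_n$ is nondecreasing for $n\ge n_0$.} This is immediate from $(i)$.

$(iii)$ \emph{An antichain of diagrams of sizes at least $n_0$ satisfies the LYM inequality $\sum_\lambda 1/p(|\lambda|)\le1$.} Indeed, the chain in $(i)$ meets it at most once.

\medskip
\noindent{\bf Remark.} We do not compute $n_0$, and the value given by the proof would be very large. The cases $n<n_0$ are not settled here.

\medskip
\noindent{\bf History and method.} Many random structures can be grown one element at a time without changing the family of their laws. For the Plancherel measure on partitions this follows from the Robinson--Schensted correspondence. For uniform $d$-ary trees it was proved by Luczak and Winkler \cite{LW}. For products of chains it follows from the product theorems of Harper \cite{H} and Hsieh and Kleitman \cite{HK}, which are close to a theorem of Efron \cite{E}.

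For uniform partitions the question goes back, to the best of our knowledge, to Pittel's study of the random Ferrers diagram \cite{P}. Arratia \cite{A} discusses related questions for random integers. The product theorems do not apply, since the cells of a diagram are not independent. The FKG inequality shows that $\PP$ increases stochastically with $q$, but $\PP$ mixes about $n^{3/4}$ different sizes. At a fixed size, the best general bound we know of is $|\partial S|\ge|S|$. It follows by lengthening the first row, or from Stanley's theory of differential posets \cite{S}. The factor required is $p(n+1)/p(n)\approx1+\pi/\sqrt{6n}$. No loss in it is allowed, even for exponentially small sets $S$.

We look for nonnegative edge weights with almost constant sums at the vertices. The main weights come from differentiating $\PP$ with respect to the free parameter. The poles of Meinardus' integral locate this parameter, and \eqref{rep} takes us back to a fixed size, as in Fristedt's work \cite{F}. The resulting errors are of order $1/n$, up to logarithms, which is too large to be ignored. We show that their sum over a set is small compared with the boundary of that set. The one deep outside ingredient is the theorem of Morris and Sinclair \cite{MS} on knapsack solutions.

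\section{Proofs}

Throughout, $n$ is large, $N=\sqrt n$, and $q=e^{-\delta}$ is given by \eqref{q}. We write $\Ot(X)$ for a quantity bounded by $X(\log n)^{O(1)}$. A quantity is \emph{negligible} if it is $O(N^{-C})$ for every $C$. We put
$$
K=2\lceil N\log^2n\rceil,\quad H=8K,\quad J=16K,\quad h=\lceil\log^5n\rceil,\quad L=\lceil N\log^An\rceil,
$$
where $A\ge19$ is an absolute constant, fixed in Subsection 2.5. Let $\xi_{j,r}={\bf 1}\{m_j\ge r\}$ and $\xi_j=\xi_{j,1}$, with the convention $m_0=\infty$.

Give the vertices of $\Omega_n$ mass $w=1$ and those of $\Omega_{n+1}$ mass $w=q$. A \emph{weight} is a function $g\ge0$ on the edges, and
$$\deg g(v)=w(v)^{-1}\sum_{e\ni v}g(e).$$
Sets $S\subset\Omega_n$, $T\subset\Omega_{n+1}$ form a \emph{closed pair of sign $\eps=1$} if every edge meeting $S$ meets $T$. They form a \emph{closed pair of sign $\eps=-1$} if every edge meeting $T$ meets $S$. An edge is \emph{cut} if exactly one of its ends lies in $S\cup T$. Put $\eps_v=\eps$ on $\Omega_n$ and $\eps_v=-\eps$ on $\Omega_{n+1}$. Double counting gives, for every weight $g$,
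\begin{equation}\label{count}
\eps\,(q|T|-|S|)=\sum_{e\ {\rm cut}}g(e)+\sum_{v\in S\cup T}\eps_vw(v)\big(\deg g(v)-1\big).
\end{equation}
We shall construct one weight $g$ for each sign $\eps$.

\subsection{Asymptotics of the free parameter}

\begin{lemma}\label{free}
We have $\delta=\pi/\sqrt{6n}+O(1/n)$, $\ \EE|\lambda|=n+O(N)$, and
$$\PP(|\lambda|=n)=\PP(|\lambda|=n+1)\asymp N^{-3/2}.$$
\end{lemma}

\proof The first claim follows from the Hardy--Ramanujan expansion \cite{HR}
$$p(n)=(4\sqrt3\,n)^{-1}e^{\pi\sqrt{2n/3}}\big(1+c_1n^{-1/2}+O(n^{-1})\big).$$
The Mellin transform of $\log\mathcal F$ is $\Gamma(s)\zeta(s+1)\zeta(s)$. Moving the contour to $\Re s=-1/2$, past the poles at $1$ and $0$, as in \cite[Lemma 1]{GS}, gives
$$
\log\mathcal F(\delta)=\frac{\zeta(2)}{\delta}+\frac12\log\frac{\delta}{2\pi}+O(\delta^{1/2}),\qquad
\EE|\lambda|=\frac{\zeta(2)}{\delta^2}-\frac1{2\delta}+O(\delta^{-1/2}).
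$$
Now substitute the value of $\delta$ and use \eqref{rep}.\qed

Hence an event of negligible $\PP$-probability contains a negligible proportion of $\Omega_n$ and of $\Omega_{n+1}$. Also, by \eqref{rep},
\begin{equation}\label{tail}
p(n+1-k)/p(n+1)\le N^2q^k .
\end{equation}

Let $c(\lambda)=\sum_{j=1}^H\xi_j$. We need a slowly varying substitute for $c$, namely
$$
W(\lambda)=\sum_{x=0}^{H-h}\min(h,\,m_{x+1}+\dots+m_{x+h}).
$$
Along an edge at most one summand increases and at most one decreases, so $W$ changes by at most $1$. Moreover,
\begin{equation}\label{W}
h(c-2h)\le W\le h^2c .
\end{equation}
Call $\lambda$ \emph{typical} if $\lambda_1,\ell(\lambda)\le K/2$, $W\ge7K$, and $jm_j\le L/2$ for all $j$. Atypical partitions have negligible probability. For $\lambda_1$ and $jm_j$ this is a union bound, and for $\ell(\lambda)$ it follows by conjugation. Finally, $W<7K$ forces $c=o(N)$, whereas $c$ is a sum of independent indicators with mean asymptotic to $1/\delta$.

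\subsection{Weights near the extreme shapes}

Put $D_3=7K-W$. If $\eps=-1$, put $D_1=\lambda_1$ and $D_2=\ell(\lambda)$. If $\eps=1$, put $D_1=D_2=-\infty$. Let $D=\max(D_1,D_2,D_3)$. Each finite $D_i$ changes by at most $1$ along an edge.

\begin{lemma}\label{crude}
There are weights $g_1,g_2,g_3$ with all degrees at most $2$, such that
$$\eps_v\big(\deg g_i(v)-1\big)\ge\delta/5$$
whenever $D_i(v)\ge K/2$ and, in the case $i=3$, also $D_1(v),D_2(v)\le7K$.
\end{lemma}

\proof {\bf The case $\eps=-1$, $i=1,2$.} Mark each $x\ge1$ independently with probability $p_x=\min(1,e^{\delta(x-K/2)/4})$. Given $\mu\in\Omega_{n+1}$, remove a cell from a part of the smallest marked size, if there is one. When $\mu_1\ge K/2$, an edge is chosen with probability one. The edge of type $x$ at a given $\lambda\in\Omega_n$ is chosen by its upper end with probability at most
$$p_{x+1}\prod_{1\le y<x,\ m_y(\lambda)\ge1}(1-p_y).$$
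Since $p_{x+1}\le e^{\delta/4}p_x$, these probabilities add up to at most $e^{\delta/4}+p_1$, and $p_1$ is negligible. Let $g_1$ be $q(1+\delta/4)$ times the probability of the edge. Conjugation gives $g_2$.

{\bf The case $\eps=-1$, $i=3$.} We use a weighted form of the commutation argument of \cite{S}. On the Euclidean space with the partitions as an orthonormal basis, let the operator $X$ add a cell $(i,j)$ in all possible ways, with coefficient $\sqrt{ij}$. Two distinct diagrams of equal size have a common lower neighbour if and only if they have a common upper neighbour, and the same two cells are involved. So $XX^*-X^*X$ is diagonal, and its entry at $\mu$ is
$$
\sum_{\rm removable}ij-\sum_{\rm addable}ij=|\mu|-\sum_{\rm addable}(i+j-1).
$$
Here we used $|\mu|=\sum_{\rm removable}ij-\sum_{\rm addable}(i-1)(j-1)$.

If $\mu\in\Omega_{n+1}$ and $\mu_1,\ell(\mu),W(\mu)\le7K$, then by \eqref{W} the last sum in the display is $O(K^2/h)=o(n)$. The entry is then positive, so $X^*$ is injective on the span of these $\mu$. A nonzero maximal minor provides a matching of them into $\Omega_n$. Give its edges the weight $q(1+\delta/4)$.

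{\bf The case $\eps=1$.} Take $g_1=g_2=0$. Let $\mathcal A\subset\Omega_n$ consist of partitions with at most $r$ distinct part sizes, and let $\mathcal A_0$ be the set of its members whose two largest parts are equal. Lengthening the first row injects $\mathcal A$ into $\partial\mathcal A$. Let $\mathcal E$ be the complement of the image in $\partial\mathcal A$. Adding a part $1$ injects $\mathcal A_0$ into $\mathcal E$.

A diagram has one more addable cell than removable cells. Lengthening the first row increases the number of removable cells only on $\mathcal A_0$, and then by one. Counting the edges between $\mathcal A$ and $\partial\mathcal A$ therefore gives
$$|\mathcal A|\le|\mathcal A_0|+(r+1)|\mathcal E|\le(r+2)|\mathcal E|.$$
If $W\le7K$, the number of distinct sizes is at most $c+n/H=o(N)$. So $|\partial\mathcal A|\ge(1+2\delta)|\mathcal A|$ for every set of such partitions. By the max-flow min-cut theorem there is a weight with sum $1$ at each of them, sum $0$ elsewhere on $\Omega_n$, and sums at most $(1+2\delta)^{-1}$ on $\Omega_{n+1}$. Multiply it by $1+\delta/4$.\qed

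\subsection{The main weight and the asymptotics of its degrees}

{\bf Preliminaries.} Fix a nondecreasing function $\psi:\mathbb Z\to(0,1]$ such that $\psi(t+1)\le e^{\delta/1000}\psi(t)$, the value $\psi(K/2)$ is negligible, $\psi=1/2$ on $[K,5K]$, and $\psi=1$ on $[6K,\infty)$. Put $\psi(-\infty)=0$. Let
$$d(t)=\min\big(1,\exp((t-L)L^{-1}\log^2n)\big).$$
For $1\le j\le J$ define
$$
a_j=\frac{j}{1-q^j},\quad \theta_j=1-\frac{\eps\psi(j)}2,\quad k_j(i)=\theta_j\big(1-\eps d(ji)\big),\quad \kappa_j(m)=\sum_{i=0}^mk_j(i),
$$
with $\kappa_j(-1)=0$. Note that $1/\delta\le a_j\le2J$ and $a_jq^j\le1/\delta$. For $x\ge0$ set
$$
\phi_x=\sum_{x<j\le J}a_jq^{j-x}\kappa_j(m_j).
$$
Since $\kappa_j(m_j)\ge1/3$, we have $\phi_x\ge c_2N^2$ for $x\le H$, with an absolute constant $c_2>0$.

We regard all quantities as functions of $(m_1,m_2,\dots)$. The \emph{shift} $\tau_x^+$ substitutes $\max(m_x-1,0)$ for $m_x$ and $m_{x+1}+1$ for $m_{x+1}$. The shift $\tau_x^-$ does the same with $x$ and $x+1$ interchanged. Put $\nabla_x^\pm=\tau_x^\pm-1$ and
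$$
\phi_x^+=\xi_x\phi_x,\quad \phi_x^-=q^{-1}\xi_{x+1}\tau_x^-\phi_x,\quad R=\sum_x\phi_x^+,\quad \LL^\pm X=\sum_x\phi_x^\pm\nabla_x^\pm X,
$$
where $0\le x<J$. If an edge $(\lambda,\mu)$ of type $x$ is given the weight $\phi_x(\lambda)$, the degrees are $R$ on $\Omega_n$ and $\sum_x\phi_x^-$ on $\Omega_{n+1}$. For each $j$ the sums over $x$ telescope:
\begin{equation}\label{div0}
\sum_x\phi_x^--R=\sum_{j\le J}a_j\big(\kappa_j(m_j-1)-q^j\kappa_j(m_j)\big).
\end{equation}
For $k_j\equiv1$ and $J=\infty$ the right side would be $|\lambda|-\EE|\lambda|=-\partial_\delta\log\PP(\lambda)$, which depends only on the size. This explains the choice of $\phi_x$. The factors $\theta_j$ and $1-\eps d$ produce an additional term of favourable sign. To describe it, put
$$
\Lambda=\sum_{j>J}jm_j+\sum_{j\le J}j\Big(\frac{\psi(j)m_j}2+\theta_j\sum_{0\le i<m_j}d(ji)\Big),\qquad d_*=\sum_{j\le J}d(jm_j+j).
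$$
Then $0\le\Lambda\le2|\lambda|$, the quantity $\Lambda$ is negligible on typical partitions, and
\begin{equation}\label{Lam}
\sum_{j>K}j\xi_j+\sum_{jr>2L}j\xi_{j,r}\le6\Lambda .
\end{equation}
Moreover,
\begin{equation}\label{dstar}
d_*=O(\Lambda L^{-1}\log^2n)+\text{negligible}.
\end{equation}
Indeed, the terms with $jm_j\le L/2$ are negligible. For any other $j$, at least $L/(2j\log^2n)$ indices $i<m_j$ satisfy $d(ji)\ge e^{-2}d(jm_j+j)$.

Let $\GG$ be the set of vertices with $D\le6K+1$. By \eqref{W}, on $\GG$, and also after a bounded number of shifts,
\begin{equation}\label{Rlow}
R\ge c_2N^2K/(2h^2).
\end{equation}
If $\eps=-1$, no part exceeds $J$ on $\GG$. So for both signs \eqref{div0} becomes, on $\GG\cap\Omega_{n+1}$,
\begin{equation}\label{div}
\sum_x\phi_x^-=R+\gamma_0-\eps\Lambda+O(Nd_*),\qquad \gamma_0=n+1-\sum_{j\le J}\theta_ja_jq^j .
\end{equation}
By Lemma~\ref{free}, $\gamma_0=O(N)$.

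\medskip
\noindent{\bf Normalization.} With $f(t)=1/t$, put
$$F=f(R),\qquad F'=f'(R),\qquad G=F\,\LL^+F,\qquad U=F-G/2 .$$
For an edge $(\lambda,\mu)$ of type $x$ which meets $\GG$, define
$$g_0(\lambda,\mu)=\phi_x(\lambda)\,\frac{U(\lambda)+U(\mu)}2 ,$$
and let $g_0=0$ on the other edges. Let $e_j(i)=k_j(i)-\theta_j$ and $\Psi_x=\sum_{0\le z<x}q^{x-z}\xi_z$. Put $t_0^\pm=0$ and, for $1\le x<J$,
\begin{align*}
t_x^+&=\Psi_x\big(qa_{x+1}e_{x+1}(m_{x+1}+1)-a_xe_x(m_x)\big),\\
t_x^-&=\Psi_x\big(a_xe_x(m_x+1)-qa_{x+1}e_{x+1}(m_{x+1})\big).
\end{align*}
Let $\Theta=\sum_x(\phi_x^+t_x^+-\phi_x^-t_x^-)$. The errors in the degrees of $g_0$ will be
$$
E_0=-\tfrac14\LL^+G,\qquad E_1=\gamma_0U+\tfrac12\big(\LL^-F-\LL^+F+F'\Theta\big)-\tfrac14\LL^-G .
$$

We need two variants of these expressions, both with the same constant $\gamma_0$. In the \emph{truncated} variant, marked by $\circ$, we replace $k_j(i)$ by $0$ when $ji\ge2L$. For $\eps=1$ this changes nothing. Let $\bar R=\EE R^\circ$, so that $\bar R\ge c_2N^2\EE c\asymp N^3$. In the \emph{polynomial} variant, marked by a tilde, we truncate and also replace $f$ by
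$$\tilde f(t)=\bar R^{-1}\sum_{0\le i<r_0}(1-t/\bar R)^i,$$
where $r_0$ is a constant.

For a partition $\alpha$, let $I_\alpha=\prod_j\xi_{j,m_j(\alpha)}$, and write $j\in\alpha$ if $m_j(\alpha)\ge1$. A \emph{polynomial} is a finite sum $P=\sum_\alpha c_\alpha I_\alpha$, and $\|P\|=\sum|c_\alpha|$. We say that $P$ is \emph{spread of order $Y$} if all the $\alpha$ occurring in it have $|\alpha|=\Ot(N)$, and
$$
\|P\|=\Ot(Y),\qquad \max_j\sum_{\alpha\ni j}|c_\alpha|=\Ot(YN^{-1/2}).
$$

\begin{lemma}\label{err}
$(i)$ On $\GG$, in the original and the truncated variants,
$$R=\Ot(N^3),\qquad \LL^+F=\Ot(N^{-1}),\qquad E_0,E_1=\Ot(N^{-2}).$$
This remains true after a bounded number of shifts. If $\eps=-1$, the implied powers of $\log n$ do not depend on $A$.

$(ii)$ $\tilde E_0$ and $\tilde E_1$ are spread of order $N^{-2}$. Every fixed power of $R^\circ/\bar R-1$ is spread of order $1$.
\end{lemma}

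\proof Steps 1 and 2 are to be read in two senses. For $(i)$, the symbol $\Ot$ bounds absolute values within a bounded number of shifts from $\GG$. For $(ii)$, it bounds $\|\cdot\|$. Both kinds of bound are compatible with sums, products and shifts, since a product of two functions $I_\alpha$, or a shift of one, is again such a function. We write $\nabla$ for either of $\nabla^\pm$.

{\bf Step 1.} We claim that
\begin{equation}\label{basic}
\phi_x=\Ot(N^2),\qquad\nabla_y\phi_x=\Ot(N),\qquad(\phi_x-\phi_{x+1})(1-\xi_{x+1,2})=\Ot(N).
\end{equation}
After truncation, $\kappa_j(m_j)=\sum_ik_j(i)\xi_{j,i}$ has norm $O(L/j)$, which gives the first bound. For $(i)$ with $\eps=-1$ we use instead $\sum_j\kappa_j(m_j)\le3(\ell(\lambda)+J)=O(K)$, which does not involve $A$. The second bound holds because $k_j$ is bounded and has bounded total variation. The third follows from $\phi_x=q\phi_{x+1}+qa_{x+1}\kappa_{x+1}(m_{x+1})$.

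Since $\phi_z$ is a sum of functions of single multiplicities, $\nabla_x\nabla_y\phi_z=0$ for $|x-y|\ge2$. Hence
$$R=\Ot(N^3),\qquad\nabla_xR=\Ot(N^2),\qquad\nabla_x\nabla_yR=\Ot(N)\quad(|x-y|\ge2).$$
The divided differences of $f$ of order $r=0,1,2$, evaluated at shifts of $R$, are $\Ot(N^{-3-3r})$. For $(i)$ this follows from \eqref{Rlow}, which also holds for $R^\circ$. For $(ii)$ it follows from the form of $\tilde f$. Therefore
$$
\nabla_xF=F'\nabla_xR+\Ot(N^{-5})=\Ot(N^{-4}),\qquad\nabla_x\nabla_yF=\Ot(N^{-5})\quad(|x-y|\ge2).
$$
Consequently,
\begin{equation}\label{LF}
\LL^\pm F=F'\LL^\pm R+\Ot(N^{-2})=\Ot(N^{-1}).
\end{equation}
The term $\nabla_y(\phi_x^+\nabla_x^+F)$ is $\Ot(N^{-2})$ if $|x-y|\le1$, and $\Ot(N^{-3})$ otherwise. Thus $\nabla_y\LL^+F=\Ot(N^{-2})$ and $\nabla_yG=\Ot(N^{-5})$, so $\LL^\pm G=\Ot(N^{-2})$. Also $\gamma_0U=\Ot(N^{-2})$.

{\bf Step 2.} By \eqref{LF}, it remains to prove the cancellation
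\begin{equation}\label{cancel}
\LL^+R-\LL^-R=\Theta+\Ot(N^4).
\end{equation}
Write $\nabla_xR=\sum_z(\nabla_x\xi_z)\phi_z+\sum_z(\tau_x\xi_z)\nabla_x\phi_z$. In the first sum only $z=x,x+1$ contribute, and
\begin{align*}
\nabla_x^+\xi_x&=\xi_{x,2}-\xi_x,&\nabla_x^+\xi_{x+1}&=1-\xi_{x+1},\\
\nabla_x^-\xi_x&=1-\xi_x,&\nabla_x^-\xi_{x+1}&=\xi_{x+1,2}-\xi_{x+1}.
\end{align*}
Both $\nabla_x^\pm\xi_{x+1}$ are multiples of $1-\xi_{x+1,2}$. So by \eqref{basic} we may replace $\phi_{x+1}$ by $\phi_x$ at a cost $\Ot(N)$.

In the second sum, the terms $z>x$ vanish and the term $z=x$ is $\Ot(N)$. In the terms $z<x$ we write $k_j=\theta_j+e_j$ and use $q\theta_{x+1}a_{x+1}-\theta_xa_x=\Ot(1)$. The latter holds because $|a_{x+1}-a_x|\le1$ and $\theta_{x+1}-\theta_x=O(\delta)$. Altogether,
\begin{align*}
\xi_x\nabla_x^+R&=\phi_x(\xi_{x,2}-\xi_x\xi_{x+1})+\xi_xt_x^++\Ot(N),\\
\xi_{x+1}\nabla_x^-R&=\phi_x(\xi_{x+1,2}-\xi_x\xi_{x+1})+\xi_{x+1}t_x^-+\Ot(N).
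\end{align*}
As $q^{-1}\tau_x^-\phi_x=\phi_x+\Ot(N)$, the quantity $\LL^+R-\LL^-R-\Theta$ equals, up to $\Ot(N^4)$,
$$
\sum_x\phi_x^2(\xi_{x,2}-\xi_{x+1,2})=\sum_x(\phi_x^2-\phi_{x+1}^2)(1-\xi_{x+1,2}).
$$
There are no boundary terms, since $\xi_{0,2}=1$ and $\phi_J=0$. By \eqref{basic}, each term on the right is $\Ot(N^3)$. This proves \eqref{cancel}, part $(i)$, and the bounds on $\|\cdot\|$ in $(ii)$.

{\bf Step 3.} Each $I_\alpha$ occurring in $(ii)$ is a product of boundedly many $\xi_{j,r}$ with $jr=O(L)$, so $|\alpha|=\Ot(N)$. Fix $j$, and let $\|\cdot\|_j$ be the norm in which the coefficients with $\alpha\ni j$ are multiplied by $\sqrt N$. This norm is submultiplicative, is not increased by shifts, and is at most $\sqrt N\|\cdot\|$. We must prove the same final bounds in it.

The terms of $R^\circ=\sum_ia_i\kappa_i(m_i)\sum_{x<i}q^{i-x}\xi_x$ which involve the size $j$ have total norm $\Ot(N^2)$. So $\|R^\circ\|_j=\Ot(N^3)$, which proves the last claim of $(ii)$. The terms of $\phi_x$ which involve $j$ have norm $\Ot(N^2/j)$, and occur only if $x<j$.

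Call an index $x$ \emph{special} if $x\le\sqrt N$ or $|x-j|\le2$. By the preceding remarks, every estimate of Steps 1 and 2 in which neither $x$ nor $y$ is special holds for $\|\cdot\|_j$. The others hold with an extra factor $\sqrt N$. They form a proportion $O(N^{-1/2})$ of each sum over $x$, over $(x,y)$, or over the pairs with $|x-y|\le1$. Hence the final bounds are unchanged.\qed

In particular, $U=(1+o(1))/R$ at both ends of every edge meeting $\GG$, so $g_0\ge0$. We now join $g_0$ to the weights of Lemma~\ref{crude}. Call a vertex \emph{ordinary} if $D<K$. Call an edge $(\lambda,\mu)$ \emph{inner} if its type is at most $H$ and $D(\lambda)\le5K$.

\begin{proposition}\label{weight}
There is a weight $g$ with bounded degrees, such that $1/g(e)=\Ot(N)$ on inner edges and, up to negligible errors,
$$
\eps_v\big(\deg g(v)-1\big)\ge
\begin{cases}
\delta/20,&v\text{ not ordinary},\\
\eps_vE_0,&v\in\Omega_n\text{ ordinary},\\
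\eps_vE_1+\Lambda/(10R),&v\in\Omega_{n+1}\text{ ordinary}.
\end{cases}
$$
At typical vertices of $\Omega_n$ and $\Omega_{n+1}$, the quantity $\deg g-1$ differs negligibly from $E_0$ and $E_1$, respectively.
\end{proposition}

\proof On $\GG\cap\Omega_n$ we have $\deg g_0=RU+\frac12\LL^+U=1+E_0$. On $\GG\cap\Omega_{n+1}$, by \eqref{div},
$$
\deg g_0=U\sum_x\phi_x^-+\tfrac12\LL^-U=1+E_1-\eps\Lambda U-\tfrac12F'\Theta+O(Nd_*U).
$$
At most $(n+1)/(x+1)$ parts exceed $x$, so $(x+1)\phi_x=O(J^3)$. Also $\Psi_x\le x$ and $|e_j(i)|\le2d(ji)$. Hence $\Theta=O(J^4d_*)$, and \eqref{Rlow} gives $F'\Theta=O(Nd_*R^{-1}\log^{16}n)$. By \eqref{dstar} and $A\ge19$,
\begin{equation}\label{deg0}
\deg g_0=1+E_1-(1+o(1))\,\eps\Lambda/R+\text{negligible}\qquad\text{on }\GG\cap\Omega_{n+1}.
\end{equation}
In particular $\deg g_0\le2$ on $\GG$.

Let $\chi_i=\psi(D_i)$ and $\pi_i=\chi_i\prod_{1\le j<i}(1-\chi_j)$ for $i=1,2,3$. Let $\chi=\pi_1+\pi_2+\pi_3\ge\max_i\chi_i$ and $\pi_0=1-\chi$. Define
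$$g(\lambda,\mu)=\sum_{i=0}^3\pi_i(\lambda)g_i(\lambda,\mu).$$
If $v\notin\GG$, then $\pi_0$ vanishes at $v$ and at all its neighbours. Along an edge at $v$, each $\pi_i$ changes by at most $3(e^{\delta/1000}-1)\chi(v)$. So $\deg g(v)$ differs from $\sum_i\pi_i(v)\deg g_i(v)$ by at most $\delta\chi(v)/40$.

Where the hypothesis of Lemma~\ref{crude} fails, $\pi_i$ is zero or negligible. Thus, up to a negligible error,
$$
\eps_v(\deg g-1)\ge\frac{\delta\chi}5-\frac{\delta\chi}{40}+\pi_0\,\eps_v(\deg g_0-1).
$$
We have $\chi\ge1/2$ at vertices that are not ordinary, and $\pi_0\ge1/8$ where $D\le5K$. At typical vertices $\chi$ and $\Lambda$ are negligible. Since $E_0,E_1=o(\delta)$ on $\GG$, the claims about degrees follow from \eqref{deg0}. On inner edges, $g\ge g_0/8$, while $\phi_x\ge c_2N^2$ and $R=\Ot(N^3)$.\qed

\subsection{Correlations in a closed pair}

Fix a closed pair $(S,T)$ of sign $\eps$, and let $T'$ be the set of ordinary members of $T$. Let $B$ be the number of inner cut edges, and $b$ the number of vertices of $S\cup T$ that are not ordinary. Put
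$$
\beta=B+b+\frac1n\sum_{\mu\in T'}\Lambda(\mu),\qquad M=|S|+|T|.
$$
Write $\langle P\rangle$ for the mean of $P$ over $\Omega_{n+1}$, and let
$$\DD(P)=\sum_{\mu\in T}P(\mu)-|T|\langle P\rangle .$$

\begin{proposition}\label{corr}
If $P$ is spread of order $1$, then for every fixed integer $C\ge1$,
$$|\DD(P)|+|\DD(\xi_1P)|=\Ot\big(N^{1/2}\beta+N^{-C}M\big).$$
\end{proposition}

\proof We first show that $\DD(I_\alpha)$ depends essentially only on $|\alpha|$. We then solve a recursion for this function of $|\alpha|$, and finally show that the solution is small.

{\bf Step 1.} Let $u(\alpha)=\sum_{\mu\in T}I_\alpha(\mu)$, and write $u(j)$ when $\alpha$ is the single part $j$. By \eqref{Lam},
\begin{equation}\label{big}
\sum_{j>K}j\,u(j)+\sum_{\mu\in T}\sum_{jr>2L}j\,\xi_{j,r}(\mu)=O(n\beta).
\end{equation}
So there is $s_0\in(K,2K]$ with $u(s_0)=O(\beta)$, and $\sum_{j>s_0}u(j)=O(N\beta)$. Put $\Delta_s=\DD(\xi_s)$ for $0\le s<s_0$, and $\Delta_s=0$ for $s\ge s_0$. Let $\Delta=\max_s|\Delta_s|$, and note that $\Delta_0=0$. We claim that
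\begin{equation}\label{size}
\DD(I_\alpha)=\Delta_{|\alpha|}+O\Big((\ell(\alpha)+1)\beta+\sum_{j\in\alpha,\ j>s_0}u(j)+N^{-C}M\Big).
\end{equation}
The mean $\langle I_\alpha\rangle=p(n+1-|\alpha|)/p(n+1)$ depends only on $|\alpha|$. By \eqref{tail} it is negligible when $|\alpha|\ge s_0$. If $\alpha$ has a part $j>s_0$, then $u(\alpha)\le u(j)$ and \eqref{size} follows.

Otherwise, transfer cells one at a time to a fixed largest part of $\alpha$, exhausting the other parts one after another. Stop when this part has size $\min(|\alpha|,s_0)$, and call the result $\alpha'$. For each $\nu\in\Omega_{n+1-|\alpha|}$ we obtain a path of at most $4K$ edges from $\alpha\cup\nu$ to $\alpha'\cup\nu$, where $\cup$ adds multiplicities. The sequence of types along the path does not depend on $\nu$. Each type is less than $2K$ and occurs at most $\ell(\alpha)$ times. At a given position in the path, different $\nu$ give different edges.

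Suppose that exactly one end of the path lies in $T$. Then the path contains a cut edge. If that end is ordinary, all edges of the path are inner. Hence
$$|u(\alpha)-u(\alpha')|\le2b+\ell(\alpha)B.$$
If $|\alpha|<s_0$, then $\alpha'$ is the single part $|\alpha|$. If not, $u(\alpha')\le u(s_0)$. This proves \eqref{size}.

{\bf Step 2.} Put $\vartheta=\beta+\Delta/N+N^{-C}M$. On $\Omega_{n+1}$ we have the identity behind Euler's recurrence for $p(n)$,
$$(n+1-s)\,\xi_s=\sum_{j,r\ge1}j\,I_{(s)\cup(j^r)}.$$
Apply $\DD$ to it, for $0\le s<s_0$. Discard the terms with $jr>2L$ by \eqref{big} and \eqref{tail}, and use \eqref{size} for the others. Since $\sum_{jr\le2L}j(r+2)=\Ot(n)$ and $L\sum_{j>s_0}u(j)=\Ot(n\beta)$, we get
\begin{equation}\label{rec}
\Delta_s=\frac1n\sum_{k\ge1}\sigma(k)\Delta_{s+k}+\Ot(\vartheta),
\end{equation}
where $\sigma(k)$ is the sum of the divisors of $k$. For $s\ge s_0$ this is trivially true.

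The averages $v_s=H^{-1}\sum_{y=1}^H\Delta_{s+y}$ also satisfy \eqref{rec}. They vanish for $s\ge s_0$, and $|v_{s+1}-v_s|\le2\Delta/H$. Let $\gamma=q^{-1}-2+q$. By Lemma~\ref{free}, $\zeta(2)/n=\gamma(1+O(1/N))$. Summation by parts, with $\sum_{k\le x}(\sigma(k)-\zeta(2)k)=O(x\log 2x)$, now gives
$$
v_s=V_s+\Ot(\vartheta),\qquad V_s:=\gamma\sum_{k\ge1}k\,v_{s+k}.
$$
We have $V_{s-1}-2V_s+V_{s+1}=\gamma v_s$. So $Z_s=V_s-V_0q^s$ satisfies
$$Z_{s-1}-2Z_s+Z_{s+1}=\gamma\big(Z_s+\Ot(\vartheta)\big),\qquad Z_0=0,\qquad \lim_{s\to\infty}Z_s=0 .$$
At a positive maximum or a negative minimum, this forces $Z_s=\Ot(\vartheta)$. Therefore
\begin{equation}\label{v}
v_s=V_0q^s+\Ot(\vartheta),\qquad s\ge0.
\end{equation}

{\bf Step 3.} Let $z=H^{-1}\sum_{y=1}^H\xi_y$ and $\bar z=\EE z=H^{-1}\sum_{y=1}^Hq^y\asymp\log^{-2}n$. For $s<s_0$ and fixed $i\ge1$, expand $\xi_sz^i$ and apply \eqref{size}. The terms with a repeated index have total coefficient $O(1/H)$. By \eqref{v},
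$$\DD(\xi_sz^i)=V_0q^s\bar z^{\,i-1}+\Ot(\vartheta).$$
So if $\rho$ is a polynomial in one variable, of bounded degree, with coefficients $\Ot(1)$ and $\rho(0)=0$, then
\begin{equation}\label{rho}
\DD\big(\xi_s\rho(z)\big)=V_0q^s\rho(\bar z)/\bar z+\Ot(\vartheta).
\end{equation}

Let $Q=(1-z/\bar z)^{4C}$. By Hoeffding's inequality, $|z/\bar z-1|\le N^{-2/5}$ outside an event of negligible probability. Hence $\langle Q\rangle=O(N^{-C})$. Taking $\rho=zQ$ and $s=0$ in \eqref{rho} gives $\sum_TzQ=\Ot(\vartheta)$. At ordinary vertices $z\ge1/(2h^2)$ by \eqref{W}, and $0\le Q=\Ot(1)$ everywhere. So $\sum_TQ=\Ot(\vartheta)$, and therefore $\DD(\xi_sQ)=\Ot(\vartheta)$.

Now take $\rho=1-Q$ in \eqref{rho}. This yields $\Delta_s=V_0q^s/\bar z+\Ot(\vartheta)$ for $s<s_0$. As $\Delta_0=0$, we obtain $V_0=\Ot(\vartheta)$, and then $\Delta=\Ot(\vartheta)$. Absorbing the term $\Delta/N$,
$$\Delta=\Ot(\beta+N^{-C}M).$$

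Finally, sum \eqref{size} against the coefficients of $P$. We have $\ell(\alpha)\le|\alpha|\sum_{j\in\alpha}1/j$ and $\sum_{j>s_0}u(j)=O(N\beta)$. Since $P$ is spread, the errors add up to $\Ot(N^{1/2}\beta+N^{-C}M)$. Multiplication by $\xi_1$ adds at most one part, of size $1$, to each $\alpha$, so the same bound holds for $\xi_1P$.\qed

\subsection{Completion of the proof}

We keep the closed pair $(S,T)$ and fix a large integer $C$.

{\bf Step 1. Moving the errors to one level.} The edges of type $0$ match $\Omega_n$ with $\{\mu\in\Omega_{n+1}:\xi_1=1\}$. Put
$$E=\eps\,\big(\xi_1\,\tau_0^-E_0-qE_1\big).$$
The sum of $E_0$ over the ordinary members of $S$ differs from $\sum_{T'}\xi_1\tau_0^-E_0$ in $O(B+b)$ terms, each of size $\Ot(N^{-2})$. So \eqref{count} and Proposition~\ref{weight} give, for some constant $A_1$,
\begin{equation}\label{one}
\eps(q|T|-|S|)\ge\frac{B+b}{N\log^{A_1}n}+\sum_{T'}\Big(\frac{\Lambda}{20R}+E\Big)-N^{-C}M .
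\end{equation}

{\bf Step 2. Replacing $E$ by a polynomial.} We have $E=E^\circ$ unless $\eps=-1$ and $j(m_j+3)\ge2L$ for some $j\le J$. In that case $\Lambda\ge L/3$. The bounds of Lemma~\ref{err}$(i)$ for $E$, $E^\circ$ and $R$ then do not depend on $A$. We may therefore fix $A$ so large that
$$|E-E^\circ|\le\Lambda/(40R)\qquad\text{at ordinary vertices.}$$

Let $\eta=1/(16C)$. If $|R^\circ/\bar R-1|\le N^{-\eta}$, the same holds with $2N^{-\eta}$ after three shifts, since $\nabla_xR^\circ=\Ot(N^2)$. Choose the constant $r_0$ so large that $|E^\circ-\tilde E|\le N^{-C}$ in this case. This is possible because $E^\circ$ is a polynomial expression of bounded degree in the values of $f$ and $f'$, with polynomially bounded coefficients. With $Y=(R^\circ/\bar R-1)^{4C}$, Lemma~\ref{err} then gives
\begin{equation}\label{approx}
|E^\circ-\tilde E|\le N^{-C}+\Ot(N^{-7/4})\,Y\qquad\text{at ordinary vertices.}
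\end{equation}

Changing one of the independent variables $m_1,\dots,m_J$ arbitrarily changes $R^\circ$ by $\Ot(N^2)$. By the bounded differences inequality \cite{Mc}, the event $|R^\circ-\bar R|>N^{13/5}$ has negligible probability. Hence $\langle Y\rangle=O(N^{-C})$.

To find $\langle\tilde E\rangle$, apply \eqref{count} to the pair $(\Omega_n,\Omega_{n+1})$. It has no cut edges, and the left side vanishes by the choice \eqref{q}. Outside a negligible proportion of vertices, $\deg g-1$ is given by the last assertion of Proposition~\ref{weight}, and $E=\tilde E+O(N^{-C})$. Both $\deg g$ and $\tilde E$ are bounded everywhere. It follows that $\langle\tilde E\rangle=O(N^{-C})$.

A shift of a spread polynomial is spread. So Lemma~\ref{err}$(ii)$ and Proposition~\ref{corr} yield
$$
\sum_T\tilde E=\Ot(N^{-3/2}\beta+N^{-C}M),\qquad\sum_TY=\Ot(N^{1/2}\beta+N^{-C}M).
$$
The set $T\setminus T'$ contributes $\Ot(N^{-2}b)$ to the first sum. By \eqref{approx},
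$$\sum_{T'}E^\circ=\Ot(N^{-5/4}\beta+N^{-C}M).$$
The remaining positive terms in \eqref{one} are at least $\beta/N$ divided by a power of $\log n$, because $R=\Ot(N^3)$. Thus, for large $n$,
\begin{equation}\label{two}
\eps(q|T|-|S|)\ge\frac\beta n-N^{1-C}M .
\end{equation}

{\bf Step 3. A lower bound for $\beta$.} Let $\Gamma$ be the total number of cut edges. Consider a cut edge and its end $v\in S\cup T$. At most $(n+1)b$ cut edges have $v$ not ordinary. If $v$ is ordinary and the edge is not inner, its type exceeds $H$. Then $\eps=1$ and $v\in T'$, and by \eqref{Lam} there are at most $\Lambda(v)$ such edges at $v$. Hence $\Gamma\le(n+1)\beta$.

We use the following theorem of Morris and Sinclair \cite{MS}. \emph{Let $\Sigma=\{x\in\{0,1\}^r:\sum_iw_ix_i\le t\}$, with arbitrary positive $w_i$ and $t$. The lazy walk which flips a uniformly chosen coordinate, whenever the result lies in $\Sigma$, has mixing time bounded by a fixed polynomial in $r$.} By the standard bottleneck bound there is then an absolute constant $\kappa_0$ such that, for $r\ge2$, every $\Sigma'\subset\Sigma$ with $|\Sigma'|\le|\Sigma|/2$ is joined to $\Sigma\setminus\Sigma'$ by at least $r^{-\kappa_0}|\Sigma'|$ flips.

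Writing $m_2,m_3,\dots$ in binary identifies $\Omega_n$ with such a set $\Sigma$. Here $t=n$, the items are the pairs $(j,i)$ with $j\ge2$ and weight $j2^i\le n$, and $r\le2n$. A flip exchanges $2^i$ parts equal to $j$ for $j2^i$ parts equal to $1$. It is realized by a path of at most $2n$ edges. An edge, its position in the path and the item together determine the flip. So if $|S|\le p(n)/2$, then
$$4n^2\Gamma\ge(2n)^{-\kappa_0}|S|.$$
Every member of $T$ lies on a cut edge or has a neighbour in $S$, so $|T|\le\Gamma+(n+1)|S|$. Hence $\beta\ge n^{-\kappa_1}M$ for an absolute constant $\kappa_1$. Choosing $C\ge2\kappa_1+4$ in \eqref{two}, we conclude that for all large $n$, every closed pair with $|S|\le p(n)/2$ satisfies
\begin{equation}\label{three}
\eps(q|T|-|S|)\ge n^{-\kappa_1-2}|S| .
\end{equation}

Now let $S\subset\Omega_n$ be arbitrary. If $|S|\le p(n)/2$, apply \eqref{three} to the closed pair $(S,\partial S)$ of sign $1$. Otherwise apply it to the closed pair $(\Omega_n\setminus S,\ \Omega_{n+1}\setminus\partial S)$ of sign $-1$. By \eqref{q}, the left side equals $q|\partial S|-|S|$ in both cases. Dividing by $p(n)$ proves Theorem~\ref{main} with $\kappa=\kappa_1+2$.\qed

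\end{document}
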